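\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\Op}{\mathscr{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
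\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The exact range of the six operations in topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volpe constructed the six operations on locally compact Hausdorff spaces with coefficients in an arbitrary stable bicomplete $\infty$-category. We find all Hausdorff spaces on which this is possible: they are the C-scattered spaces, those in which every nonempty closed subspace is locally compact at some point. On these spaces we prove that $\Shv(X;\C)\simeq\Shv(X;\Sp)\otimes\C$ and construct the six operations. The exceptional functors are defined for locally proper maps, and we show that this class of maps cannot be enlarged. Conversely, we construct one locally small, closed symmetric monoidal, stable and bicomplete $\infty$-category for which sheafification, and even coproducts of sheaves, fail to exist on every Hausdorff space that is not C-scattered.
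\end{abstract}

\tableofcontents

\section{Introduction}

\begin{flushright}\small
One need not be a Chamber -- to be Haunted --\\
One need not be a House --\\[2pt]
{\footnotesize Emily Dickinson}
\end{flushright}

The classical six functor formalism \cite{KS} concerns complexes of sheaves of modules on locally compact Hausdorff spaces. Volpe \cite{Vol} showed that on such spaces the coefficients may be any stable $\infty$-category $\C$ which is \emph{bicomplete}, that is, has small limits and colimits. Unlike presentability, this hypothesis is self-dual, so it covers sheaves and cosheaves at once. The difficulty is that sheafification, and hence pullback, need no longer exist for formal reasons. Volpe obtains both from his central theorem, an equivalence
\[
\Shv(X;\Sp)\otimes\C\simeq\Shv(X;\C).
\]
Its proof uses local compactness twice, through Verdier duality and through the dualizability of $\Shv(X;\Sp)$. What happens for more general $X$ is left open in \cite[Remark 2.36]{Vol} and the discussion preceding it.

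The theory has since been extended in other directions. Its coherence is treated in \cite{Mann,HM,Sch,CLL}, and it is characterized axiomatically in \cite{Zhu,BV}. For sheaves of modules, Schn\"urer and Soergel \cite{SS} had already replaced local compactness by a condition on maps, namely being separated and locally proper. Martini and Wolf \cite{MW} proved nonabelian base change for all proper separated maps, and Maegawa \cite{Mae} gives the six operations for sheaves of spectra on arbitrary spaces. In these settings sheafification is automatic. For general bicomplete coefficients we know of no earlier result on Hausdorff spaces beyond the locally compact case, positive or negative.

We settle the question for all Hausdorff spaces. Following Telg\'arsky \cite{Tel}, call a Hausdorff space \emph{C-scattered} if each of its nonempty closed subspaces $Z$ has a point with a compact neighbourhood in $Z$. (The letter C stands for ``compact''.)

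\begin{theorem}[Theorems \ref{positive} and \ref{negative}]\label{main}
For a Hausdorff space $X$ the following are equivalent, where $\C$ ranges over all stable bicomplete $\infty$-categories.
\begin{enumerate}[(a)]
\item $X$ is C-scattered.
\item For all $\C$, the canonical functor $\theta:\Shv(X;\C)\to\Shv(X;\Sp)\otimes\C$ is an equivalence.
\item For all $\C$, the inclusion of $\Shv(X;\C)$ into presheaves has a left adjoint.
\item For all $\C$ and all continuous maps $f:X\to Y$ to a topological space, the functor $f_*:\Shv(X;\C)\to\Shv(Y;\C)$ has a left adjoint.
\item For all $\C$, the $\infty$-category $\Shv(X;\C)$ has small coproducts.
\end{enumerate}
Moreover, there is a single $\C$, locally small and closed symmetric monoidal, for which each of (b)--(e) fails on every Hausdorff space that is not C-scattered.
\end{theorem}

A Hausdorff space is C-scattered as soon as it has a finite filtration by closed subsets with locally compact strata. This includes all finite dimensional CW complexes, locally finite or not, all semialgebraic sets, and the upper half plane with its cusps. On the other hand, $\mathbb{Q}$, $\mathbb{CP}^\infty$ and infinite dimensional Banach spaces are not C-scattered, so on them sheafification can fail.

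Theorem \ref{main} leads to a six functor formalism in which both the class of spaces and the class of maps are as large as possible.

\begin{theorem}[Theorem \ref{six} and Proposition \ref{maximal}]\label{mainsix}
Let $\C$ be stable and bicomplete. For $\C$-valued sheaves on C-scattered spaces there are adjunctions $f^*\dashv f_*$ for every continuous map and $f_!\dashv f^!$ for every locally proper map. They satisfy the base change, projection and K\"unneth formulas. If $\C$ is closed symmetric monoidal, so is each $\Shv(X;\C)$, and one obtains a coherent six functor formalism. Already for $\C=\Sp$, the functors $f_!$ cannot be extended, compatibly with base change, to a larger class of maps stable under composition and pullback.
\end{theorem}

Every map of locally compact Hausdorff spaces is locally proper, so this contains the formalism of \cite{Vol}.

Let us describe the proofs. The implication (a)$\Rightarrow$(b) is a d\'evissage to Volpe's theorem. We restate (b) as the existence of a semiorthogonal decomposition of presheaves, and this condition glues along an open subset and its complement.

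The converse has two parts. Call a map of presheaves a \emph{ghost} if it annihilates every obstruction to the sheaf condition. First we build a universal $\C$ with the following property. If $\C$-valued sheaves on $X$ have coproducts, then there is one ordinal $\alpha$ such that, for \emph{every} presentable stable coefficient category, the difference between a sum of skyscrapers and its sheafification is killed by any $\alpha$ consecutive ghosts. Then, when $X$ is not C-scattered, we construct presentable coefficients violating any given bound. The construction alternates two moves. One uses the Hausdorff axiom to concentrate a section at a point. The other lets that point escape to infinity, and gains one more ghost.

Several of the ingredients have precedents. Ghosts are a standard way to bound the length of a cell structure from below \cite{Chr}. Our universal category starts from a stable version of Joyal's free bicompletion \cite{Joy}. Disproving the existence of a free object by producing examples of unbounded complexity is the pattern of the Gaifman--Hales theorem on complete Boolean algebras \cite{Gai,Hal}. A Bousfield localization that fails to exist in a triangulated category with products and coproducts appears in \cite{CN}. Finally, Isbell \cite{Isb} met the same class of spaces in another problem: a completely regular space is C-scattered exactly when its products with sober spaces agree with the products of locales.

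\subsection{Linear overview}

Section 2 describes $\Shv(X;\Sp)\otimes\C$ as a Verdier quotient and collects the general topology we need. Section 3 constructs sheafification on C-scattered spaces. Section 4 proves the converse and completes the proof of Theorem \ref{main}. Section 5, which does not depend on Section 4, proves Theorem \ref{mainsix}.

\section{Acyclic presheaves and C-scattered spaces}

In this section we fix notation, translate condition (b) into a statement about presheaves, and prove two elementary lemmas on C-scattered spaces.

\subsection{Acyclic presheaves and the tensor product}

As in \cite{Vol}, we fix universes $\mathbf V\in\mathbf U$. All $\infty$-categories are $\mathbf U$-small, while ``small'' means $\mathbf V$-small. Spaces and ordinals are small. We write $\hom$ for mapping spectra and $\otimes$ for the tensor product of cocomplete $\infty$-categories \cite[4.8.1]{HA}. Tensoring with a fixed category preserves adjunctions between cocontinuous functors, and colimits of such functors. Sheaves are not assumed hypercomplete. The letter $\C$ always denotes a stable bicomplete $\infty$-category.

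Let $\Op(X)$ be the poset of open subsets of $X$, and put $\PSh(X;\C)=\Fun(\Op(X)\op,\C)$. A continuous map $f$ induces a pushforward $f_*$ of presheaves, with left adjoint $f^{-1}$ given by Kan extension. We have $f^{-1}f_*\simeq\id$ when $f$ is the inclusion of a subspace. For $x\in X$, the skyscraper $x_*c$ has value $c$ on the open sets containing $x$ and value $0$ on the others. By \cite[Theorem 2.10, Corollary 2.11 and Remark 2.14]{Vol} there is an equivalence $\PSh(X;\C)\simeq\PSh(X;\Sp)\otimes\C$, compatible with $f_*$ and $f^{-1}$. Tensoring spectral sheafification with $\C$ therefore gives a functor
\[
\ell:\PSh(X;\C)\to\Shv(X;\Sp)\otimes\C,\qquad\text{with}\quad \ell f^{-1}\simeq(f^*\otimes\C)\,\ell .
\]
The functor $\theta$ of Theorem \ref{main} is the restriction of $\ell$ to sheaves.

For a covering sieve $R$ of an open set $U$, put
\[
D_RF=\fib\Big(F(U)\to\lim_{O\in R\op}F(O)\Big).
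\]
Thus $F$ is a sheaf if and only if every $D_RF$ vanishes. If $N_R$ is the cofibre of the map $\Sigma^\infty_+R\to\Sigma^\infty_+y(U)$ of spectral presheaves, then
\begin{equation}\label{corep}
\hom(N_R\boxtimes c,F)\simeq\hom(c,D_RF).
\end{equation}
By cofinality $D_Rf_*\simeq D_{f^{-1}R}$, where $f^{-1}R$ is the sieve generated by the preimages of the members of $R$.

\begin{definition}
Let $\N(X;\C)$ be the smallest stable subcategory of $\PSh(X;\C)$ which is closed under small colimits and contains all $N_R\boxtimes c$. We call its objects \emph{acyclic}. We say that $X$ is \emph{$\C$-admissible} if every presheaf $F$ admits a map $F\to LF$ to a sheaf with acyclic fibre.
\end{definition}

By \eqref{corep}, the sheaves form the right orthogonal of $\N(X;\C)$, so such a map is a sheafification. If $\C$ is presentable, every space is $\C$-admissible by \cite[Proposition 5.5.4.15]{HTT}. Acyclic presheaves are preserved by the functors $f^{-1}$ and by cocontinuous changes of coefficients. Sheaves are preserved by the functors $f_*$ and by limit preserving changes of coefficients.

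\begin{lemma}\label{quotient}
The kernel of $\ell$ is $\N(X;\C)$, and $\theta$ is fully faithful. It is an equivalence if and only if $X$ is $\C$-admissible.
\end{lemma}

\begin{proof}
Write $\N=\N(X;\C)$, and let $\D$ be stable and cocomplete. By the universal properties of $\otimes$ and of spectral sheafification, composition with $\ell$ identifies cocontinuous functors $\Shv(X;\Sp)\otimes\C\to\D$ with cocontinuous functors $\PSh(X;\C)\to\D$ which kill all $N_R\boxtimes c$, that is, which kill $\N$.

Since $\N$ is closed under small coproducts, the Verdier quotient $\PSh(X;\C)/\N$, formed in $\mathbf U$, has small coproducts, and the quotient functor preserves them \cite[Corollary 3.2.11]{Nee}. So the quotient has the same universal property, and $\ell$ is the quotient functor. Its kernel is $\N$, because $\N$ is closed under retracts.

The formula for mapping spaces in a Verdier quotient \cite[Theorem I.3.3]{NS} gives $\hom(F,G)\simeq\hom(\ell F,\ell G)$ whenever $G$ is a sheaf. Hence $\theta$ is fully faithful, and an equivalence $\ell F\simeq\theta G$ is the same as a map $F\to G$ with acyclic fibre. As $\ell$ is essentially surjective, the last assertion follows.
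\end{proof}

\subsection{C-scattered spaces}

A Hausdorff space is C-scattered exactly when each nonempty closed subspace has a nonempty open subspace which is locally compact.

\begin{lemma}\label{induction}
\begin{enumerate}[(i)]
\item C-scattered spaces are closed under locally closed subspaces and finite limits. A Hausdorff space is C-scattered if some open subset and its complement are.
\item Consider a property of Hausdorff spaces which holds for locally compact spaces and passes to open subspaces. Suppose that it holds for $X$ whenever it holds for the members of an open cover of $X$, and whenever it holds for an open subset of $X$ and for its complement. Then it holds for all C-scattered spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Z\ne\emptyset$ is locally closed, a nonempty locally compact open subset of $\overline Z$ meets $Z$ in a nonempty locally compact open subset of $Z$. This proves the claim on subspaces. For the last sentence, a closed subset either meets the given open set or lies in its complement.

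Equalizers are closed subspaces, so it remains to treat products. Let $Z\subseteq X\times Y$ be closed and nonempty. Choose a nonempty locally compact open subset $A$ of $\overline{\mathrm{pr}_1Z}$, and then one such subset $B$ of $\overline{\mathrm{pr}_2(Z\cap(A\times Y))}$. Then $Z\cap(A\times B)$ is nonempty, open in $Z$, and closed in the locally compact space $A\times B$.

(ii) Let $X$ be C-scattered. The union $W$ of all open subsets with the property has the property. If $W\neq X$, choose an open set $V$ such that $V\setminus W$ is nonempty and locally compact. Both $V\cap W$ and $V\setminus W$ have the property. Hence so does $V$, a contradiction.
\end{proof}

For an open subset $U$ of $Z$, write $U\ll Z$ if every open cover of $Z$ has a finite subfamily covering $U$.

\begin{lemma}\label{badsubspace}
A Hausdorff space which is not C-scattered has a nonempty locally closed subspace $Z$ in which no nonempty open set $U$ satisfies $U\ll Z$.
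\end{lemma}

\begin{proof}
Let $Z_0$ be a nonempty closed subspace in which no point has a compact neighbourhood. If $Z_0$ is not as required, choose a nonempty open $Z\ll Z_0$.

The space $Z$ is regular. Indeed, let $z\in O$ with $O$ open in $Z$. Each point of $Z_0\setminus O$ has an open neighbourhood whose closure misses $z$. Finitely many of these cover $Z\setminus O$, and the complement in $Z$ of their union is a closed neighbourhood of $z$ contained in $O$.

Suppose that $\emptyset\neq U\ll Z$, and let $K$ be the closure of $U$ in $Z$. Given open sets covering $K$, regularity provides an open cover of $Z$ by sets whose closures either lie in one of the given sets or miss $K$. Finitely many of them cover $U$, and their closures cover $K$. So $K$ is compact, contrary to the choice of $Z_0$.
\end{proof}

\section{Sheafification on C-scattered spaces}

We now prove (a)$\Rightarrow$(b). We use two standard facts about sheaves with presentable stable coefficients. If $j$ is an open immersion with closed complement $i$, there is a cofibre sequence
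\begin{equation}\label{loc}
j_!j^*\to\id\to i_*i^*
\end{equation}
(see \cite[Corollary 4.5]{Vol}). If $R$ is a covering sieve of $X$ and $j_U$ denotes the inclusion of $U$, then $\colim_{U\in R}j_{U!}j_U^*\simeq\id$. Take spectral coefficients and tensor these two statements with $\C$. Together with Lemma \ref{quotient}, they give the following.

\begin{lemma}\label{acyclocal}
A presheaf $K\in\PSh(X;\C)$ is acyclic if both $j^{-1}K$ and $i^{-1}K$ are acyclic. It is also acyclic if $K|_U$ is acyclic for all $U$ in a covering sieve of $X$.\qed
\end{lemma}

\begin{theorem}\label{positive}
Every C-scattered space $X$ is $\C$-admissible. In particular, sheafification exists and $\theta:\Shv(X;\C)\to\Shv(X;\Sp)\otimes\C$ is an equivalence.
\end{theorem}

\begin{proof}
We check the four hypotheses of Lemma \ref{induction}(ii).

Let $X$ be locally compact. By \cite[Corollary 5.16 and Theorem 5.23]{Vol} there is an equivalence $\eta:\Shv(X;\Sp)\otimes\C\to\Shv(X;\C)$ such that $\eta\ell$ is left adjoint to the inclusion of sheaves. Then $\eta\theta\simeq\id$, and $X$ is admissible by Lemma \ref{quotient}.

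Let $X$ be admissible and let $j:U\to X$ be an open immersion. Restriction to $U$ preserves sheaves and acyclic presheaves, and any presheaf $F$ on $U$ is the restriction of $j_*F$. So $U$ is admissible, and $L$ commutes with restriction.

Suppose that the admissible open subsets cover $X$. They form a covering sieve $R$. For $F\in\PSh(X;\C)$ and $U\in R$, the sheaf $j_{U*}L(F|_U)$ is the reflection of $F$ onto the full subcategory $j_{U*}\Shv(U;\C)$. These subcategories increase with $U$, so the reflections form a diagram under $F$ indexed by $R\op$. Its limit $F'$ is a sheaf. For $O\subseteq V\in R$ we have
\[
F'(O)\simeq\lim_{U\in R\op}L(F|_V)(O\cap U)\simeq L(F|_V)(O).
\]
So the fibre of $F\to F'$ is acyclic on each $V\in R$, and it is acyclic by Lemma \ref{acyclocal}.

Finally, suppose that an open subset $j:U\to X$ and its complement $i:Z\to X$ are admissible. Given $F$, put
\[
K=\fib\big(F\to j_*L(j^{-1}F)\big),\qquad K'=\fib\big(K\to i_*L(i^{-1}K)\big).
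\]
Then $j^{-1}K'\simeq j^{-1}K$ and $i^{-1}K'$ are acyclic, so $K'$ is acyclic by Lemma \ref{acyclocal}. The cofibre of $K'\to F$ is an extension of two sheaves, and is therefore a sheaf.
\end{proof}

\begin{proposition}\label{formal}
For a fixed space $X$ and a fixed $\C$, the conditions in Theorem \ref{main} satisfy (b)$\Rightarrow$(c)$\Leftrightarrow$(d) and (c)$\Rightarrow$(e).
\end{proposition}

\begin{proof}
Lemma \ref{quotient} gives (b)$\Rightarrow$(c). If a sheafification $L$ exists, then $Lf^{-1}$ is left adjoint to $f_*$, and coproducts are obtained by sheafifying those of presheaves.

Assume (d). Let $Y$ be the set of filters in $\Op(X)$, including the improper one, with the topology whose basic open sets are $Y_U=\{\mathfrak f:U\in\mathfrak f\}$. The basis is closed under finite intersections, so every sheaf on $Y$ is right Kan extended from it. An open set containing the principal filter of $U$ contains $Y_U$. Thus every covering sieve of an open set contains all its basic open subsets, and every right Kan extension from the basis is a sheaf. It follows that $\Shv(Y;\C)\simeq\PSh(X;\C)$. If $f:X\to Y$ sends a point to its filter of open neighbourhoods, then $f^{-1}Y_U=U$. So $f_*$ is the inclusion of sheaves into presheaves, and (c) holds.
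\end{proof}

\section{Failure of sheafification}

This section proves the converse of Theorem \ref{positive}. We attach an ordinal invariant to acyclic presheaves, and show that condition (e) bounds it uniformly over all presentable coefficients. We then show that it is unbounded on a space as in Lemma \ref{badsubspace}.

\subsection{Towers of ghosts}

\begin{definition}
Let $\E$ be presentable and stable. A map $u$ in $\PSh(X;\E)$ is a \emph{ghost} if $D_R(u)$ is null for every covering sieve $R$ of every open set. For an ordinal $\alpha$, an \emph{$\alpha$-tower} is a functor $G:[0,\alpha]\to\PSh(X;\E)$ such that $G_\beta\to G_{\beta+1}$ is a ghost for each $\beta<\alpha$. Nothing is required at limit ordinals. A presheaf $A$ has \emph{level $\le\alpha$} if every composite $A\to G_0\to G_\alpha$, with $G$ an $\alpha$-tower, is null.
\end{definition}

The following is a transfinite form of the usual ghost lemma (compare \cite{Chr}).

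\begin{lemma}\label{ghost}
Let $\D$ be presentable and stable, and let $A\in\N(X;\D)$. There is an ordinal $\alpha$ such that $\Psi A$ has level $\le\alpha$ for every presentable stable $\E$ and every cocontinuous $\Psi:\D\to\E$.
\end{lemma}

\begin{proof}
For $A=N_R\boxtimes d$ we can take $\alpha=1$, by \eqref{corep}. A bound on the level is preserved by shifts, and for a small coproduct we can take the supremum of the bounds. Let $A'\to A\to A''$ be a cofibre sequence whose outer terms have levels $\le\alpha'$ and $\le\alpha''$. Given an $(\alpha'+\alpha'')$-tower $G$ and a map $A\to G_0$, the composite $A\to G_{\alpha'}$ factors through $A''$, and the rest of the tower kills it. So the presheaves satisfying the conclusion form a stable subcategory closed under small colimits.
\end{proof}

\subsection{A universal category of coefficients}

A \emph{marked category} is a small stable $\infty$-category $\B_0$ with a small set of coproduct diagrams and product diagrams, called marked. A functor out of it is \emph{compatible} if it is exact and preserves the marked coproducts and products.

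Let $\cP(\B_0)$ be the $\infty$-category of exact functors $\B_0\op\to\Sp$ which send marked coproducts to products. It is the localization of $\mathrm{Ind}(\B_0)$ at a small set of maps closed under shifts. So it is presentable and stable, and its limits are computed pointwise. The Yoneda embedding $y:\B_0\to\cP(\B_0)$ is fully faithful and compatible. Every compatible functor from $\B_0$ to a stable cocomplete $\infty$-category extends along $y$ to a cocontinuous functor \cite[Propositions 5.3.5.10 and 5.5.4.20]{HTT}.

\begin{construction}\label{free}
We define marked categories $\B_\gamma$ for all ordinals $\gamma$, with fully faithful exact transition functors that take marked diagrams to marked diagrams. Start with finite spectra and no markings, and take unions at limit ordinals.

Given $\B_\gamma$, let $\B'_\gamma\subseteq\cP(\B_\gamma)$ be the stable subcategory generated by $\B_\gamma$ and by the coproducts of all families in $\B_\gamma$ indexed by ordinals $\le\gamma$. Mark these coproducts, and keep the old markings. Obtain $\B_{\gamma+1}$ from $\B'_\gamma$ by the dual procedure, which adjoins and marks products inside $\cP((\B'_\gamma)\op)\op$.

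Let $\B=\bigcup_\gamma\B_\gamma$. It is stable and locally small. Marked diagrams keep their universal property in $\B$, since each test object lies in some stage. Each small family acquires a marked coproduct and a marked product at some stage, so $\B$ is bicomplete. We need two further properties.
\begin{enumerate}[(1)]
\item If $e$ is an object of a stable bicomplete $\E$, there is a functor $\Psi:\B\to\E$ which preserves small limits and colimits and sends $\sph$ to $e$. Indeed, the extension property of $\cP$ and its dual extend a compatible functor from $\B_\gamma$ to $\B_{\gamma+1}$, and we apply transfinite recursion.
\item The restricted Yoneda functors $h_\gamma:\B\to\cP(\B_\gamma)$ preserve limits and agree with $y$ on $\B_\gamma$. Any given small coproduct is preserved by $h_\gamma$ for all large $\gamma$, namely as soon as it is marked in $\B_\gamma$.
\end{enumerate}
\end{construction}

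\begin{construction}\label{universal}
Let $\C_{\mathrm u}$ be the $\infty$-category of tuples
\[
\big(b,\ (u_\gamma:p_\gamma\to h_\gamma b)_\gamma\big),\qquad b\in\B,\quad p_\gamma\in\cP(\B_\gamma),
\]
in which $u_\gamma$ is invertible for all sufficiently large $\gamma$. It is a full subcategory of the comma category of $(h_\gamma):\B\to\prod_\gamma\cP(\B_\gamma)$.

Colimits in the comma category are computed componentwise. So are limits, because each $h_\gamma$ preserves them. By (2), $\C_{\mathrm u}$ is closed under small limits and colimits, so it is stable and bicomplete. It is also locally small. Indeed, the maps lying over a given map in $\B$ form a product over $\gamma$ of small spaces of lifts, and these are contractible for large $\gamma$.

The projections $\pi:\C_{\mathrm u}\to\B$ and $\pi_\gamma:\C_{\mathrm u}\to\cP(\B_\gamma)$ preserve limits and colimits. The functor $\pi_\gamma$ has a right adjoint, which puts $0$ in all other components. We write $c_{\mathrm u}$ for the object with $b=\sph$ and all $u_\gamma$ identities.
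\end{construction}

From now on $\bigoplus_x x_*e_x$ denotes a coproduct of skyscrapers \emph{formed in presheaves}.

\begin{proposition}\label{bounded}
Let $X$ be a space such that the family $(x_*c_{\mathrm u})_{x\in X}$ has a coproduct in $\Shv(X;\C_{\mathrm u})$. Then there is an ordinal $\alpha$ with the following property. For every presentable stable $\E$ and every presheaf $F=\bigoplus_{x\in X}x_*e_x$ with $e_x\in\E$, the cofibre of $F\to LF$ has level $\le\alpha$.
\end{proposition}

\begin{proof}
Let $H=\bigoplus_x x_*c_{\mathrm u}$, and let $H'$ be the coproduct in sheaves. The map $H\to H'$ induces an equivalence on maps into any sheaf. Both $\pi_\gamma$ and its right adjoint preserve sheaves, so $\pi_\gamma H\to\pi_\gamma H'$ is a sheafification for each $\gamma$.

As $\Op(X)$ is small, we can fix $\gamma$ so large that $\pi H$ and $\pi H'$ take values in $\B_\gamma$, and $u_\gamma$ is invertible for all values of $H$ and $H'$. Then $y\pi H\to y\pi H'$ is a sheafification with coefficients in the presentable category $\cP(\B_\gamma)$. Its cofibre $A$ is therefore acyclic. Let $\alpha$ be the ordinal given by Lemma \ref{ghost} for $A$.

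Now let $\E$ and $F$ be given. The presheaf $F$ is a retract of $\bigoplus_x x_*e$, where $e=\bigoplus_xe_x$, and bounds on the level pass to retracts. So we may assume that $e_x=e$ for all $x$. Choose $\Psi:\B\to\E$ as in Construction \ref{free}(1), and let $\widehat\Psi:\cP(\B_\gamma)\to\E$ be the cocontinuous extension of $\Psi|_{\B_\gamma}$. We obtain a cofibre sequence
\[
F\simeq\Psi\pi H\to\Psi\pi H'\to\widehat\Psi A .
\]
The middle term is a sheaf, because $\Psi\pi$ preserves limits. The last term is acyclic, because $\widehat\Psi$ preserves colimits. Hence $\cofib(F\to LF)\simeq\widehat\Psi A$, which has level $\le\alpha$.
\end{proof}

\subsection{Towers of arbitrary length}

Throughout this subsection $Z$ is a nonempty Hausdorff space in which no nonempty open set satisfies $U\ll Z$. All presheaves are on $Z$.

We say that a presheaf $G$ is \emph{carried by} an open set $U$ if $G(O)\to G(O\cap U)$ is invertible for all $O$. It is then carried by every larger open set. It is also the pushforward of $G|_U$, so that
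\begin{equation}\label{carried}
D_RG=0\quad\text{whenever } U\in R .
\end{equation}

\begin{definition}
An \emph{$\alpha$-witness on $U$} consists of
\begin{itemize}
\item a presentable stable $\infty$-category $\E$ and an $\E$-valued presheaf $F=\bigoplus_{z\in U}z_*e_z$,
\item an $\alpha$-tower $G$ whose last term $G_\alpha$ is carried by $U$,
\item a map $LF\to G_0$ whose restriction to $F$ is null,
\end{itemize}
such that the composite $LF(Z)\to G_\alpha(Z)$ is not null. It is \emph{pointed at $x\in U$} if we are also given an object $t\in\E$ and a map $x_*t\to LF$ such that $t\to LF(Z)\to G_\alpha(Z)$ is not null.
\end{definition}

We shall combine a family of witnesses into a single one by gluing their coefficients.

\begin{construction}\label{glue}
Let $\mathfrak F$ be a proper filter on a small set $\Lambda$. ``Almost all $\lambda$'' will mean all $\lambda$ in some member of $\mathfrak F$. Given presentable stable $\infty$-categories $\E_\lambda$ with objects $t_\lambda$, define an exact accessible functor
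\[
\Phi:\prod_\lambda\E_\lambda\to\Sp,\qquad \Phi(e)=\colim_{\Lambda'\in\mathfrak F}\ \prod_{\lambda\in\Lambda'}\hom(t_\lambda,e_\lambda).
\]
It vanishes on $e$ if almost all $e_\lambda$ vanish. A family of maps $t_\lambda\to e_\lambda$ defines a class in $\pi_0\Phi(e)$, which is nonzero if almost all the maps are non-null.

Let $\E$ be the $\infty$-category of triples $(e,s,s\to\Phi e)$ with $e\in\prod_\lambda\E_\lambda$ and $s\in\Sp$. It is stable, accessible and cocomplete, hence presentable. Write $J^*$ and $I^*$ for the projections to $e$ and $s$, and put
\[
J_!e=(e,0),\qquad J_*e=(e,\Phi e),\qquad I_*s=(0,s).
\]
Then $J_!\dashv J^*\dashv J_*$ and $I^*\dashv I_*$, and $I_*$ is cocontinuous. There is a fibre sequence $J_!\to J_*\to I_*\Phi$, and
\begin{equation}\label{homs}
\hom(I_*s,J_*e)=0,\qquad\hom(J_*e,I_*s)\simeq\hom(\Phi e,s).
\end{equation}

We apply these functors to presheaves valuewise. The functor $J_!$ sends a family of sums of skyscrapers to a sum of skyscrapers. The functor $J_*$ commutes with each $D_R$, so it sends a family of ghosts to a ghost. Moreover $J_!$ and $I_*$ preserve acyclic presheaves, while $J_*$ and $I_*$ preserve sheaves. So for a family of presheaves $(F_\lambda)$, with $P=(LF_\lambda)$, we have a natural equivalence
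\begin{equation}\label{Lshriek}
LJ_!(F_\lambda)\simeq LJ_!P\simeq\fib\big(J_*P\to I_*L\Phi P\big).
\end{equation}
\end{construction}

\begin{lemma}[Concentration]\label{concentrate}
Suppose that every nonempty open set has an $\alpha$-witness. Then for every open set $O$ and every $x\in O$ there is an $\alpha$-witness on $O$ pointed at $x$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of open neighbourhoods $W\subseteq O$ of $x$, with the filter generated by the sets $\{W:W\subseteq W_0\}$. Choose an $\alpha$-witness $(\E_W,F_W,G_W)$ on each $W$. Apply Construction \ref{glue} with $t_W=LF_W(Z)$, and put
\[
F=J_!(F_W),\qquad P=(LF_W),\qquad G_\beta=(G_{W,\beta}).
\]
Let $a$ and $g$ be the stalks at $x$ of the spectral presheaves $\Phi P$ and $\Phi G_\alpha$.

The map $a\to g$ is not null. Indeed, any neighbourhood of $x$ contains almost all $W$, and $G_{W,\alpha}$ is carried by $W$. Hence $g\simeq\Phi G_\alpha(Z)$. The class of the identity maps in $\pi_0\Phi P(Z)$ is sent, through $\pi_0a$, to the class of the non-null maps $t_W\to G_{W,\alpha}(Z)$.

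The sheaf $LF_W$ vanishes on open sets disjoint from $W$, because $L$ commutes with restriction. So $\Phi P$ vanishes on each open set whose closure misses $x$. Since $Z$ is Hausdorff, these sets form a covering sieve of $Z\setminus\{x\}$. By \eqref{loc} we get $L\Phi P\simeq x_*a$, and \eqref{Lshriek} becomes
\[
LF\simeq\fib(J_*P\to x_*I_*a).
\]

Define $G'_\beta$ to be the fibre of $J_*G_\beta\to J_*G_\alpha\to x_*I_*g$. As $x_*I_*g$ is a sheaf, we have $D_RG'_\beta\simeq J_*D_RG_\beta$. So $G'$ is an $\alpha$-tower, and $G'_\alpha$ is carried by $O$. The maps $P\to G_0$ and $a\to g$ induce a map $LF\to G'_0$. Its restriction to $F$ is adjoint to the family of null maps $F_W\to G_{W,0}$, and so is null.

Finally, put $t=\Omega I_*a$, and let $x_*t\to LF$ be the boundary map. The composite $t\to G'_\alpha(Z)$ factors as
\[
\Omega I_*a\to\Omega I_*g\to G'_\alpha(Z),
\]
and the fibre of the second map is $\Omega J_*G_\alpha(Z)$. If the composite were null, the first map would factor through this fibre. It would then be null by \eqref{homs}, and so would $a\to g$.
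\end{proof}

\begin{lemma}[Escape]\label{escape}
Suppose that for all $\beta<\alpha$, all open sets $O$ and all $x\in O$ there is a $\beta$-witness on $O$ pointed at $x$. Then every nonempty open set $U$ has an $\alpha$-witness.
\end{lemma}

\begin{proof}
Since $U\ll Z$ fails, there is a directed open cover $\cV$ of $Z$ no member of which contains $U$. We begin with an observation about Construction \ref{glue}. Suppose that we are given points $x_\lambda$ such that, for each $V\in\cV$, almost all $x_\lambda$ lie outside $V$. Put $S=(x_{\lambda*}t_\lambda)$. Then $\Phi S$ vanishes on the covering sieve generated by $\cV$, so $L\Phi S=0$, and \eqref{Lshriek} gives
\begin{equation}\label{sumprod}
LJ_!S\simeq J_*S .
\end{equation}

Suppose first that $\alpha=0$. Take $\Lambda=U$, with the proper filter generated by the sets $U\setminus V$ for $V\in\cV$. Put $x_\lambda=\lambda$, $\E_\lambda=\Sp$ and $t_\lambda=\sph$. Let $F=J_!S$ and $G_0=I_*\Phi S$, which is carried by $U$. The map $LF\simeq J_*S\to G_0$ is null on $F$. After taking global sections and applying $I^*$, it is the identity of the nonzero spectrum $\Phi S(Z)$. So we have a $0$-witness.

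Now let $\alpha>0$. Let $\Lambda$ be the set of triples $\lambda=(x_\lambda,O_\lambda,\beta_\lambda)$ with $O_\lambda\subseteq U$ open, $x_\lambda\in O_\lambda$ and $\beta_\lambda<\alpha$. Let $\mathfrak F$ be generated by the sets
\[
\{\lambda:x_\lambda\notin V\},\qquad\{\lambda:O_\lambda\in R\},\qquad\{\lambda:\beta_\lambda\ge\gamma\},
\]
where $V\in\cV$, $R$ is a covering sieve of $U$, and $\gamma<\alpha$. This filter is proper. To meet finitely many of the conditions, first choose a point of $U$ outside the given members of $\cV$, and then a small enough neighbourhood of it.

For each $\lambda$ choose a $\beta_\lambda$-witness $(\E_\lambda,F_\lambda,G_\lambda)$ on $O_\lambda$, pointed by a map $\sigma_\lambda:x_{\lambda*}t_\lambda\to LF_\lambda$. Extend its tower by setting $G_{\lambda,\gamma}=0$ for $\beta_\lambda<\gamma<\alpha$. Apply Construction \ref{glue}, and put
\[
F=J_!(F_\lambda),\qquad P=(LF_\lambda),\qquad G_\gamma=(G_{\lambda,\gamma}),\qquad g=\colim_{\gamma<\alpha}\Phi G_\gamma(U).
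\]
For $\gamma<\alpha$ let $G'_\gamma=J_*G_\gamma$. Let $G'_\alpha$ be the presheaf with value $I_*g$ on the open sets containing $U$, and value $0$ on the others. It is carried by $U$. It is right Kan extended from the single object $U$, so a map $K\to G'_\alpha$ is the same as a map $K(U)\to I_*g$. The maps
\[
J_*G_\gamma(U)\to I_*\Phi G_\gamma(U)\to I_*g
\]
therefore make $G'$ a functor on $[0,\alpha]$.

To see that $G'$ is a tower, we need only consider the last map when $\alpha=\beta+1$. Let $R$ be a covering sieve of an open set $W$. If $U\not\subseteq W$, then $D_RG'_\alpha=0$. If $U\subseteq W$, then almost all $\lambda$ satisfy $O_\lambda\in R$ and $\beta_\lambda=\beta$. For these $\lambda$ we have $D_RG_{\lambda,\beta}=0$ by \eqref{carried}, so $\Phi D_RG_\beta=0$. As $D_RG'_\alpha$ lies in the image of $I_*$, every map $J_*D_RG_\beta\to D_RG'_\alpha$ is null by \eqref{homs}. Thus $G'_\beta\to G'_\alpha$ is a ghost.

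The map $LF\to J_*P\to G'_0$ is null on $F$, by adjunction. By \eqref{sumprod} and the naturality of \eqref{Lshriek}, the map $J_*(\sigma_\lambda)$ factors as
\[
J_*S\simeq LJ_!S\to LJ_!P\simeq LF\to J_*P .
\]
So it suffices to show that $J_*S(Z)\to G'_\alpha(Z)$ is not null. Applying $I^*$ gives a map $\Phi S(Z)\to g$, and we follow the class of the identities of the $t_\lambda$. Its image in $\pi_0\Phi G_\gamma(U)$ is represented by the maps $t_\lambda\to G_{\lambda,\gamma}(U)$. When $\beta_\lambda\ge\gamma$, such a map is non-null, because its composite to $G_{\lambda,\beta_\lambda}(U)\simeq G_{\lambda,\beta_\lambda}(Z)$ is non-null. This holds for almost all $\lambda$. The class is therefore nonzero at every stage $\gamma<\alpha$, and hence in $\pi_0g$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{negative}
If a Hausdorff space $X$ is not C-scattered, then the family $(x_*c_{\mathrm u})_{x\in X}$ has no coproduct in $\Shv(X;\C_{\mathrm u})$.
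\end{theorem}

\begin{proof}
Suppose that it has one, and let $\alpha$ be as in Proposition \ref{bounded}. Let $k:Z\to X$ be the subspace given by Lemma \ref{badsubspace}. It is closed in some open set $W\subseteq X$. By Lemmas \ref{concentrate} and \ref{escape} and transfinite induction, every nonempty open subset of $Z$ has witnesses of every length. Choose an $\alpha$-witness $(\E,F,G)$ on $Z$ itself.

Then $k_*F$ is a sum of skyscrapers on $X$, and $k_*G$ is an $\alpha$-tower because $D_Rk_*\simeq D_{k^{-1}R}$. The map $Lk_*F\to k_*LF$ is invertible over $W$ by \eqref{loc}: both sides vanish on $W\setminus Z$, and both pull back to $LF$ on $Z$. The composite
\[
Lk_*F\to k_*LF\to k_*G_0
\]
is null on $k_*F$, so it factors through $\cofib(k_*F\to Lk_*F)$. By the choice of $\alpha$, its further composite to $k_*G_\alpha$ is null. But on sections over $W$ this is the non-null map $LF(Z)\to G_\alpha(Z)$.
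\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalences follow from Theorem \ref{positive}, Proposition \ref{formal} and Theorem \ref{negative}. For the last assertion take $\C=\Sp\times\C_{\mathrm u}$. Since $\Shv(X;\C)\simeq\Shv(X;\Sp)\times\Shv(X;\C_{\mathrm u})$, condition (e) fails when $X$ is not C-scattered. By Proposition \ref{formal}, so do the others.

It remains to give $\C$ a closed symmetric monoidal structure. We use the trivial square-zero extension in stable cocomplete $\infty$-categories. Explicitly, take the free $\mathbb N$-graded commutative algebra on $\C_{\mathrm u}$ placed in weight one. Discard the weights $\ge2$, which is a localization compatible with Day convolution, and sum the two remaining weights. The resulting tensor product is
\[
(s,c)\otimes(s',c')=\big(s\otimes s',\ (s\otimes c')\oplus(s'\otimes c)\big).
\]
The internal hom from $(s,c)$ to $(s',c')$ is $\big(\hom(s,s')\times\hom(c,c'),\ (c')^{s}\big)$, where $(c')^s$ is the cotensor. This is an object of $\C$ because $\C_{\mathrm u}$ is locally small and complete.
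\end{proof}

\begin{remark}
Let $f:X\to Y$ be an embedding, where $Y$ is C-scattered and $X$ is not. Then $f_*$ is fully faithful and $\Shv(Y;\C_{\mathrm u})$ is cocomplete, so Theorem \ref{negative} shows that $f_*$ has no left adjoint. For example, $\C_{\mathrm u}$-valued sheaves cannot be pulled back from $\mathbb R$ to $\mathbb Q$. Also, for completely regular $X$ it is enough to test (d) on the map $X\to\beta X$.
\end{remark}

\section{Six functor formalism}

We now prove Theorem \ref{mainsix}. Verdier duality is not available to define $f_!$, so we use compactifications for sheaves of spectra and then change coefficients by Theorem \ref{positive}. The results of the first subsection are known in substance \cite{Jam,SS,Isb,Mae}; we include proofs in the form we need.

\subsection{Locally proper maps and spectral sheaves}

Proper means universally closed. Equivalently, every ultrafilter whose image converges to a point $y$ converges to a point over $y$. A map $f:X\to Y$ of Hausdorff spaces is \emph{locally proper} if each point of $X$ has a neighbourhood $A$ such that $f$ restricts to a proper map $A\to V$ for some open $V\subseteq Y$. This always holds if $X$ is locally compact.

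\begin{lemma}\label{compactify}
A map of C-scattered spaces is locally proper if and only if it factors, in C-scattered spaces, as an open immersion followed by a proper map. Such maps are stable under composition and pullback.
\end{lemma}

\begin{proof}
Let $f:X\to Y$ be locally proper. We use the fibrewise one point compactification \cite{Jam}. Declare a subset $O$ of $\overline X=X\sqcup Y$ to be open if $O\cap X$ and $V=O\cap Y$ are open and $f^{-1}(V)\setminus O\to V$ is proper. This is a topology, since properness is local on the target and passes to closed subsets and to finite unions of them. The subspace $X$ is open with complement $Y$, and $p=(f,\id):\overline X\to Y$ is continuous.

If $A\to V$ is as in the definition at $x$, then the interior of $A$ and $p^{-1}(V)\setminus A$ separate $x$ from $f(x)$. Other pairs of points are separated in $X$ or by $p$. So $\overline X$ is Hausdorff, and it is C-scattered by Lemma \ref{induction}(i). Consider an ultrafilter on $\overline X$ whose image converges to $y$. Either it converges to $y\in Y\subseteq\overline X$, or it contains a set which is proper over a neighbourhood of $y$. Hence $p$ is proper.

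Conversely, let $X$ be open in a Hausdorff space $\overline X$, let $p:\overline X\to Y$ be proper, and let $x\in X$. The compact set $p^{-1}(p(x))\setminus X$ has an open neighbourhood $O$ whose closure misses $x$. We can take $V=Y\setminus p(\overline X\setminus(X\cup O))$ and $A=p^{-1}(V)\setminus O$.

Stability under pullback is clear. A proper map followed by an open immersion is locally proper by definition, so it can be refactored in the other order. This gives stability under composition.
\end{proof}

Let $\mathrm{Corr}$ be the symmetric monoidal $\infty$-category of correspondences of C-scattered spaces whose covariant leg is locally proper.

\begin{proposition}\label{spectral}
The functor $X\mapsto\Shv(X;\Sp)$, $f\mapsto f^*$, extends to a lax symmetric monoidal functor $\mathrm{Corr}\to\mathrm{Pr}^{\mathrm L}_{\mathrm{st}}$. It satisfies $j_!\dashv j^*$ for open immersions $j$, and $p_!\simeq p_*$ for proper maps $p$.
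\end{proposition}

\begin{proof}
We use the extension theorem of Liu--Zheng and Mann, in the form of \cite[Theorem B]{CLL}. Given Lemma \ref{compactify}, it requires the following. The functors $j_!$ and $p_*$ must be cocontinuous and satisfy base change and the projection formula. Moreover, the canonical map $j_!p'_*\to p_*j'_!$ must be invertible for each cartesian square formed by an open immersion and a proper map. The conditions on $j_!$ alone are standard.

For C-scattered $X$ and arbitrary $Y$, the surjection of frames $\Op(X)\otimes\Op(Y)\to\Op(X\times Y)$ is injective (compare \cite{Isb}). This is classical for locally compact $X$. It follows in general from Lemma \ref{induction}(ii), because an element $a$ of a frame is determined by its meets with the members of a cover, and also by the pair $(a\wedge u,a\vee u)$ for any $u$. A fibre product of Hausdorff spaces is the preimage of a closed diagonal. So fibre products of C-scattered spaces are fibre products of locales, and hence of $\infty$-topoi \cite[6.4.5]{HTT}.

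By \cite[Theorems 2 and 3]{MW}, the pushforward of sheaves of spaces along a proper separated map preserves filtered colimits and satisfies base change for all pullbacks of $\infty$-topoi. Passing to spectrum objects, we find that $p_*$ is cocontinuous and satisfies base change.

For an open immersion $j:U\to Y$, write $\sph_U=j_!\sph$. The maps
\[
j_!p'_*\to p_*j'_!,\qquad p_*F\otimes\sph_U\to p_*(F\otimes p^*\sph_U)
\]
are invertible over $U$. By base change, their sources and targets vanish on the complement. So they are invertible by \eqref{loc}. The sheaves $\sph_U$ generate under colimits and shifts, and the projection formula follows.
\end{proof}

\subsection{The operations with bicomplete coefficients}

In this subsection all spaces are C-scattered, and we identify $\Shv(X;\C)$ with $\Shv(X;\Sp)\otimes\C$ by $\theta$. Then $\ell$ is sheafification. The next lemma replaces the adjoint functor theorem.

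\begin{lemma}\label{adjoint}
If $T:\Shv(X;\Sp)\to\Shv(Y;\Sp)$ is cocontinuous, then $T\otimes\C$ has a right adjoint.
\end{lemma}

\begin{proof}
Fix $G\in\Shv(Y;\C)$. For $M\in\Shv(Y;\Sp)$, the functor $c\mapsto\hom(M\boxtimes c,G)$ is represented by an object $G(M)$ of $\C$. Indeed, for $M=\sph_V$ it is represented by $G(V)$. Since $\C$ is complete, the class of $M$ for which it is representable is closed under shifts and colimits.

The functor $M\mapsto G(M)$ turns colimits into limits, so $H(U)=G(T\sph_U)$ defines a sheaf on $X$. Any $F\in\Shv(X;\C)$ is naturally the coend $\int^U\sph_U\boxtimes F(U)$. Therefore
\[
\hom\big((T\otimes\C)F,G\big)\simeq\int_U\hom\big(F(U),H(U)\big)\simeq\hom(F,H).\qedhere
\]
\end{proof}

Let $\C\times\D\to\E$ be a functor between stable bicomplete $\infty$-categories which is cocontinuous in each variable. Tensoring it with the products of spectral sheaves gives pairings $\otimes$ and $\boxtimes$ of $\C$-valued with $\D$-valued sheaves, with values in $\E$-valued sheaves.

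\begin{theorem}\label{six}
Let $f:X\to Y$ be a continuous map of C-scattered spaces.
\begin{enumerate}[(i)]
\item The pushforward of $\C$-valued sheaves has the left adjoint $f^*=f^*_{\Sp}\otimes\C$.
\item If $f$ is locally proper, then $f_!=f_!^{\Sp}\otimes\C$ has a right adjoint $f^!$. These functors are compatible with composition. We have $f_!\simeq f_*$ if $f$ is proper, and $f^!\simeq f^*$ if $f$ is an open immersion.
\item If $f$ is locally proper, $g:Y'\to Y$ is any map, and $f'$, $g'$ are their pullbacks, then $g^*f_!\simeq f'_!g'^*$ and $f^!g_*\simeq g'_*f'^!$.
\item For any pairing as above, $f^*(F\otimes G)\simeq f^*F\otimes f^*G$. If $f$ and $h$ are locally proper, then
\[
f_!(F\otimes f^*G)\simeq f_!F\otimes G,\qquad(f\times h)_!(F\boxtimes G)\simeq f_!F\boxtimes h_!G .
\]
\item If $\C$ is closed symmetric monoidal, so is $\Shv(X;\C)$, and $\Shv(-;\C)$ extends to a lax symmetric monoidal functor on $\mathrm{Corr}$.
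\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from $\ell f^{-1}\simeq(f^*_{\Sp}\otimes\C)\ell$. In (ii), the right adjoint exists by Lemma \ref{adjoint}. Compatibility with composition follows by composing the functor of Proposition \ref{spectral} with $-\otimes\C$. For the last two claims, tensor with $\C$ the adjunction $f^*_{\Sp}\dashv f_!^{\Sp}$ in the proper case, and the adjunction $f_!^{\Sp}\dashv f^*_{\Sp}$ in the open case.

The first formula in (iii) and the formulas in (iv) hold for spectra by Proposition \ref{spectral}. They are equivalences of functors cocontinuous in each variable, so we may tensor them with $\C$, respectively with $\C\otimes\D\to\E$. The second formula in (iii) follows by passing to right adjoints.

In (v), $\C$ is a commutative algebra in cocomplete $\infty$-categories, so $-\otimes\C$ is lax symmetric monoidal. It remains to show that $-\otimes F$ has a right adjoint for each $F\in\Shv(X;\C)$. Since $\Shv(X;\C)$ is complete, the class of such $F$ is closed under colimits, and we may take $F=M\boxtimes c$. Then $-\otimes F$ is the composite of tensoring with $M$ and tensoring with $c$. The first has a right adjoint by Lemma \ref{adjoint}. The right adjoint of the second applies the internal hom out of $c$ to each value of a sheaf.
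\end{proof}

By (i) and (ii), on locally compact spaces these are the operations of \cite{Vol}.

\subsection{$f_!$ requires local properness}

The last result completes the proof of Theorem \ref{mainsix}. The ultrafilter condition in its proof is in the spirit of the description of exponentiable maps in \cite{CHT}.

\begin{proposition}\label{maximal}
Let $E$ be a class of maps of C-scattered spaces which contains the open and closed immersions and is stable under composition and pullback. Suppose that each $f\in E$ is assigned an exact functor $f_!$ on spectral sheaves, with $\id_!\simeq\id$ and $g^*f_!\simeq f'_!g'^*$ for all cartesian squares. Then every map in $E$ is locally proper.
\end{proposition}

\begin{proof}
Let $f:X\to Y$ be in $E$, let $W\subseteq X$ be open, and let $x\in W$. Consider the pairs $n=(U,V)$ of open sets with $x\in U\subseteq W\cap f^{-1}(V)$, ordered by inclusion. We claim that some pair has the following property.
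\begin{itemize}
\item[$(*)$] Every ultrafilter on $U$ whose image converges to a point of $V$ converges to a point of $W$.
\end{itemize}

Granting the claim, choose such a pair $(U_1,V_1)$ for $W=X$, and then $(U_2,V_2)$ for $W=U_1$. We may assume that $V_2\subseteq V_1$. Let $A$ be the closure of $U_2$ in $f^{-1}(V_2)$. Since limits are unique, property $(*)$ for the second pair gives $A\subseteq U_1$. Property $(*)$ for the first pair then shows that $A\to V_2$ is proper, as required.

Suppose that the claim fails. For each $n=(U,V)$ choose an ultrafilter $\mathfrak u_n$ on $U$ with no limit in $W$, whose image converges to some $y_n\in V$. Each $\mathfrak u_n$ is nonprincipal. In particular $U\ne\{x\}$, so there is no least pair. Let $T_n$ consist of the discrete set $U$ and one more point $\infty_n$, whose punctured neighbourhoods are the members of $\mathfrak u_n$. Let $T=\{\infty\}\sqcup\coprod_nT_n$, where the $T_n$ are open and the basic neighbourhoods of $\infty$ are the sets $\{\infty\}\sqcup\coprod_{n\le n_0}T_n$. This space is Hausdorff and has three discrete strata, so it is C-scattered. We map it continuously to $Y$ by
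\[
u\mapsto f(u),\qquad\infty_n\mapsto y_n,\qquad\infty\mapsto f(x).
\]

Let $\iota:S\to T$ be the inclusion of the complement of the points $\infty_n$. The map $S\to W$ given by $u\mapsto u$ and $\infty\mapsto x$ is continuous. Its graph is closed in $W\times_YT$, because $W$ is Hausdorff and a point of the closure over $\infty_n$ would give a limit of $\mathfrak u_n$ in $W$. So $\iota$ is the composite of a closed immersion, an open immersion and a pullback of $f$. Hence $\iota\in E$.

By base change, $M=\iota_!\sph$ restricts to the constant sheaf $\sph$ on $S$, and its stalk at each $\infty_n$ is zero. Choose a section $m$ of $M$ on an open neighbourhood $O$ of $\infty$ whose restriction to $O\cap S$ is the unit. Its germ is nonzero at every point of $O\cap S$. But $O$ contains some $\infty_n$, and $m$ vanishes on a neighbourhood of that point. Every such neighbourhood meets $S$, a contradiction.
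\end{proof}

\end{document}
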